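\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*),noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openquestion}[theorem]{Open Question}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oish}{\widetilde{\cO}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\eps}{\varepsilon}

\title{String Matching in (Block) Graphs: Linear Time for Three Blocks,\\ Subquadratic Time for Any Fixed Number}
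\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $b$-SMBG problem, the nodes of a directed graph $(V,E)$ are arranged in $b$ consecutive blocks and carry string labels of total length $N$. The task is to decide whether a pattern of length $m$ occurs along a walk through all blocks. For fixed $b$, this captures string matching along walks with $b$ nodes in arbitrary labeled graphs. Angrick, Bals, Gawrychowski, Pissis, and Yonemoto [arXiv 2026] solved the case $b=3$ in $\Oish(n)$ time, where $n$ is the input size. For $b\ge4$, the known algorithms take essentially quadratic time in $n$ in the worst case. We prove the following.
\begin{enumerate}
\item For $b=3$, the problem can be solved in optimal $\cO(m+|E|+N)$ time.
\item For $b\in\{4,5\}$, it can be solved in $\cO(n^{3/2})$ time, which is conditionally optimal for combinatorial algorithms.
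\item For \emph{every} fixed $b$, it can be solved in $\Oish(n^{2-1/b})$ time, using the FFT but no fast matrix multiplication.
\item For $b\ge10$, an exponent below $2-1/(b-7)$ would beat exhaustive search for $4$-Clique by a polynomial factor.
\item Under the Orthogonal Vectors Hypothesis, truly subquadratic time is possible only for bounded $b$.
\item Triangle detection reduces to the case $b=4$ with unique labels. This answers the open question of Angrick et al.
\end{enumerate}
All our algorithms are deterministic.
\end{abstract}

\section{Introduction}

A pattern can be found in a text in linear time~\cite{KMP77}. Many collections of strings, most prominently pangenomes, are instead stored as graphs whose nodes carry strings and whose walks spell the members of the collection. Searching such a graph appears to take quadratic time in general. When the labels are long, however, an occurrence passes through few nodes. This paper studies how much time that saves.

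\subsection{String Matching in Graphs and Earlier Work}

Let $G=(V,E,\lambda)$ be a directed graph with labels $\lambda:V\to\Sigma^*$, let $N=\sum_{v}|\lambda(v)|$, and let $P$ be a pattern of length $m\ge1$. A walk $v_1,\dots,v_h$ with $h\ge2$ is an \emph{occurrence} of $P$ if $P=\alpha\,\lambda(v_2)\cdots\lambda(v_{h-1})\,\beta$ for a suffix $\alpha$ of $\lambda(v_1)$ and a prefix $\beta$ of $\lambda(v_h)$. Deciding whether there is an occurrence with exactly $h$ nodes is the $h$-SMLG problem. We ignore isolated nodes and denote the input size by
\[ n=m+|V|+|E|+N=\Theta(m+|E|+N). \]

We call $G$ a \emph{block graph} if $V=V_1\sqcup\dots\sqcup V_b$ and every edge leads from some block $V_i$ to the next one. It has \emph{unique labels} if no label is repeated within a block.

\medskip\noindent\fbox{\begin{minipage}{0.96\columnwidth}
\textsc{$b$-String Matching in Block Graphs} ($b$-SMBG)\\
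\textbf{Input:} A pattern $P$ and a block graph $G$ with blocks $V_1,\dots,V_b$.\\
\textbf{Output:} Whether some walk $v_1,\dots,v_b$ of $G$ is an occurrence of $P$.
\end{minipage}}\medskip

Amir, Lewenstein, and Lewenstein~\cite{ALL00} find occurrences with any number of nodes in $\cO(m|E|+N)$ time. Reductions from Orthogonal Vectors give matching lower bounds for general graphs~\cite{EMTG23} and for block graphs with many blocks~\cite{ENA23}. At the other extreme, Pissis~\cite{Pis25} solves $b=2$ in linear time. The work closest to ours is that of Angrick, Bals, Gawrychowski, Pissis, and Yonemoto, whose main algorithmic result is the following.

\begin{theorem}[\cite{ABGPY26}]\label{thm:old}
The $3$-SMBG problem has an $\Oish(m+|E|+N)$-time algorithm.
\end{theorem}

Their algorithm spends $\cO(\log^2m)$ time per edge. They also give an $\cO(\max(|V|,m)^\omega+N)$-time algorithm for all $b$, where $\omega$ is the matrix multiplication exponent. On the hardness side, they reduce triangle detection to $b=4$, or to $b=6$ if labels must be unique, and Orthogonal Vectors to a superlogarithmic number of blocks.

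\subsection{Our Motivation and Parameterization}

The reduction from triangle detection shows that combinatorial algorithms are unlikely to beat $m|E|$ on all instances with four blocks. But it produces short patterns, with $m=\Theta(\sqrt n)$, so in terms of the input size it gives a lower bound of only $n^{3/2-o(1)}$. The known upper bounds are at least quadratic when $m$ and $|V|$ are both $\Theta(n)$. This leaves a polynomial gap for every constant $b\ge4$, and a polylogarithmic gap for $b=3$.

\begin{center}\emph{How does the complexity of $b$-SMBG, as a function of $n$, depend on $b$?}\end{center}

\subsection{Our Contributions and Techniques}

Table~\ref{tab} summarizes the answer. We first remove all logarithmic factors from Theorem~\ref{thm:old}.

\begin{table}[ht]\centering
\begin{tabular}{llll}\toprule
Blocks & Previous time & New time & Conditional lower bound\\\midrule
$3$ & $\Oish(n)$ & $\cO(n)$ & \\
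$4,5$ & $\cO(n^2)$ & $\cO(n^{3/2})$ & $n^{3/2-o(1)}$ (triangles$^*$, \cite{ABGPY26})\\
any fixed $b$ & $\cO(n^2)$ & $\Oish(n^{2-1/b})$ & $n^{2-1/(b-7)-o(1)}$ for $b\ge10$ ($4$-Clique$^*$)\\
$b\to\infty$ & $\cO(n^2)$ & & $n^{2-o(1)}$ (Orthogonal Vectors)\\\bottomrule
\end{tabular}
\caption{The complexity of $b$-SMBG. Starred bounds concern algorithms that avoid fast matrix multiplication.}\label{tab}
\end{table}

\begin{theorem}\label{thm:three}
The $3$-SMBG problem has an $\cO(m+|E|+N)$-time algorithm.
\end{theorem}

We show that each edge at a middle node can propose a constant number of alignments of that node with $P$, without knowing the other edge of the walk. If an occurrence exists, one of the proposals succeeds. All proposals are then verified together by traversing the failure trees of $P$ and of its reverse. As in the constant-time tests for a concatenation of two strings~\cite{Gaw13,Pis25}, the point is that a single period of a long part of $P$ suffices. Ganardi and Gawrychowski~\cite{GG22} handle batches of explicitly given concatenations of three strings, but a graph with three blocks can contain quadratically many of these. Our routine also settles the next two cases.

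\begin{theorem}\label{thm:five}
For $b\in\{4,5\}$, a combinatorial algorithm solves $b$-SMBG in time
\[ \cO\big(m+N+|E|\min(m,\sqrt N)\big)\subseteq\cO(n^{3/2}). \]
\end{theorem}

Our main result breaks the quadratic bound for every constant number of blocks.

\begin{theorem}\label{thm:main}
For every fixed $b\ge2$, the $b$-SMBG problem has an $\Oish(n^{2-1/b})$-time algorithm that does not use fast matrix multiplication.
\end{theorem}

Only few nodes can have long labels, so the expensive blocks are those with short labels. We show that, outside a small part of $P$, a long label determines the characters that follow it. It is therefore enough to explore the short labels behind a long node once, rather than once for each occurrence of its label. We then advance from both ends of the graph, always on the side that currently has the longer labels. Grouping strings by length and combining sets of positions with the FFT are familiar from Word Break~\cite{BI16,BGL17} and from elastic-degenerate string matching~\cite{BGPPR22}.

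The exponent in Theorem~\ref{thm:main} is matched by a lower bound that needs at most seven more blocks.

\begin{theorem}\label{thm:clique}
Let $b\ge10$, and suppose that $b$-SMBG over a binary alphabet can be solved in $\cO(n^{\gamma})$ time for some $\gamma<2-\frac1{2\lfloor b/2\rfloor-6}$. Then a $4$-clique in a $K$-vertex graph can be detected in $\cO(K^{4-\eps})$ time for some $\eps>0$.
\end{theorem}

Thus, if beating exhaustive search for $4$-Clique requires fast matrix multiplication, the best exponent without it is $2-1/b-\cO(1/b^2)$. Fast matrix multiplication does improve the constant in front of $1/b$ (Corollary~\ref{cor:mm}). We count the FFT as admissible here, as is done for Word Break~\cite{BGL17}, whereas~\cite{ABGPY26} does not count it as combinatorial. Proposition~\ref{prop:fft} explains why some tool of this kind is needed. Theorems~\ref{thm:three} and~\ref{thm:five} do not use it.

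For unrestricted algorithms, we locate the exact threshold for quadratic hardness. The reduction in~\cite{ABGPY26} needs at least logarithmically many blocks.

\begin{theorem}\label{thm:ov}
Under the Orthogonal Vectors Hypothesis, for every $\eps>0$ there is a constant $b_0$ such that $b$-SMBG has no $\cO(n^{2-\eps})$-time algorithm for any $b\ge b_0$.
\end{theorem}

Together with Theorem~\ref{thm:main}, this says that truly subquadratic time is possible if and only if $b$ is bounded. Finally, Angrick et al.~\cite[Section~6.2]{ABGPY26} ask whether their lower bound extends to unique labels for $b\in\{4,5\}$. It does.

\begin{theorem}\label{thm:unique}
For every fixed $b\ge4$, triangle detection in a $K$-vertex graph reduces in $\cO(K^2)$ time to one binary $b$-SMBG instance with unique labels, $|V|,m=\cO(K)$, and $|E|,N=\cO(K^2)$.
\end{theorem}

\subparagraph{Consequences for $h$-SMLG.} Taking $h$ copies of $V$ as blocks reduces $h$-SMLG to $h$-SMBG and multiplies $n$ by at most $h$~\cite{ABGPY26}. Conversely, $h$-SMBG is a special case of $h$-SMLG. Hence all results above hold for $h$-SMLG with $h$ in place of $b$.

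\subparagraph{Computational Model.} We use the word RAM with $\Omega(\log n)$-bit words. As in~\cite{Pis25}, characters are integers bounded by $n^{\cO(1)}$. The number of blocks is a constant. Hidden constants, and the degree of the polylogarithmic factor hidden by $\Oish$, may depend on it.

\subparagraph{Paper Organization.} Sections~\ref{sec:prelim} and~\ref{sec:recap} fix notation and recall the standard algorithm. Section~\ref{sec:three} proves Theorems~\ref{thm:three} and~\ref{thm:five}, Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lb} contains the reductions.

\section{Preliminaries}\label{sec:prelim}

Intervals consist of integers, and logarithms are binary. We write $\delta^-(v)$ and $\delta^+(v)$ for the sets of in- and out-neighbors of $v$, and $A+B=\{x+y:x\in A,\ y\in B\}$.

\subparagraph{Strings.} A \emph{cut} is an integer in $[0,m]$. For cuts $y\le z$, we write $P(y\dd z]$ for the string $P[y+1]\cdots P[z]$, and we say that this string \emph{occurs at} $y$. An integer $p\ge1$ is a \emph{period} of $S$ if any two characters of $S$ at distance $p$ are equal. The least period is $\per(S)$. The prefix of $S$ of length $\per(S)$ is primitive, so its rotations are pairwise distinct.

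\begin{lemma}[Periodicity lemma~\cite{FW65}]\label{lem:fw}
If $p'$ is a period of $S$ and $p'\le|S|/2$, then $\per(S)$ divides $p'$.
\end{lemma}

The \emph{failure tree} has the cuts as its vertices. Its root is $0$, and the parent of $z>0$ is $z-\per(P(0\dd z])$. We write $z\preceq a$ if $z$ is an ancestor of $a$, where $a$ counts as its own ancestor. This holds if and only if $P(0\dd z]$ is a suffix of $P(0\dd a]$.

\begin{lemma}[\cite{KMP77}]\label{lem:kmp}
The failure tree can be built in $\cO(m)$ time. Afterwards, the longest prefix of $P$ that is a suffix of a given string $S$ can be found in $\cO(1+|S|)$ time.
\end{lemma}

\begin{lemma}[LCP queries~\cite{KSB06,BF00}]\label{lem:lcp}
After $\cO(n)$-time preprocessing, the length of the longest common prefix of any two fragments of $P$ or of the labels can be found in $\cO(1)$ time.
\end{lemma}

In particular, if $S$ is a concatenation of two such fragments, we can find its longest prefix with a given period $p$ in $\cO(1)$ time, by comparing $S$ with $S$ shifted by $p$.

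\subparagraph{Mirroring.} Reversing $P$, all labels, and all edges gives an equivalent instance, the \emph{mirror image}, in which cut $z$ becomes $m-z$. We preprocess both instances.

\section{Recap: The Standard Dynamic Program}\label{sec:recap}

We recall the algorithm of~\cite{ALL00}, in a form close to that of~\cite{ABGPY26}. A node $v\in V_i$ \emph{covers} a pair of cuts $(y,z)$ in the following cases:
\begin{itemize}[noitemsep]
\item $i=1$, $y=0$, and $P(y\dd z]$ is a suffix of $\lambda(v)$;
\item $1<i<b$ and $P(y\dd z]=\lambda(v)$;
\item $i=b$, $z=m$, and $P(y\dd z]$ is a prefix of $\lambda(v)$.
\end{itemize}
An occurrence is then a walk $v_1,\dots,v_b$ together with cuts $0=z_0\le\dots\le z_b=m$ such that each $v_i$ covers $(z_{i-1},z_i)$.\footnote{This allows $\alpha$ and $\beta$ to be empty. To forbid that, require $y<z$ for $i\in\{1,b\}$, and tighten the thresholds of the chains in Section~\ref{sec:together} by one. Nothing else changes.}

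Add two auxiliary blocks $V_0=\{v_0\}$ and $V_{b+1}=\{v_{b+1}\}$, with edges from $v_0$ to all of $V_1$ and from all of $V_b$ to $v_{b+1}$. Starting from $M_{v_0}=\{0\}$, define
\begin{equation}\label{eq:dp}
M'_v=\bigcup_{u\in\delta^-(v)}M_u,\qquad M_v=\{z: v\text{ covers }(y,z)\text{ for some }y\in M'_v\}.
\end{equation}
These are the cuts at which a partial match can enter and leave $v$. In the other direction, let $\overline M_{v_{b+1}}=\{m\}$, and let $\overline M_v$ contain those $y$ for which $v$ covers some $(y,z)$ with $z\in\bigcup_{u\in\delta^+(v)}\overline M_u$. Mirroring exchanges the roles of $M$ and $\overline M$.

\begin{observation}\label{obs:meet}
Fix any $j\in[1,b+1]$. An occurrence exists if and only if $M'_v\cap\overline M_v\neq\emptyset$ for some $v\in V_j$.
\end{observation}

Let $Z$ be a nonempty set of cuts, and assign a subset of $Z$ to each node of some block. To \emph{propagate within $Z$} means to evaluate~\eqref{eq:dp} on the later blocks, starting from these subsets and discarding all cuts outside $Z$. With bit vectors indexed by $Z$ and Lemma~\ref{lem:lcp}, each node and each edge costs $\cO(|Z|)$ time, so the total is $\cO(n|Z|)$. The standard algorithm is the case $Z=[0,m]$.

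\section{A Few Candidates per Edge Yield Linear Time for Three Blocks}\label{sec:three}

The prefixes of $P$ that end a given label form a path in the failure tree. We represent such sets by their endpoints. A \emph{left chain} and a \emph{right chain} are, respectively, sets of the form
\[
L(a,\mu)=\{z\preceq a: z\ge\mu\},\qquad
R(c,\mu)=\{y\in[c,\mu]: P(y\dd m]\text{ is a prefix of }P(c\dd m]\}.
\]
Mirroring exchanges the two kinds. A \emph{join query} $(W,\cL,\cR)$ consists of a node label $W$, a list $\cL$ of left chains, and a list $\cR$ of right chains. A \emph{solution} is a cut $z$ such that
\[ z\in\textstyle\bigcup\cL,\qquad W\text{ occurs at }z,\qquad z+|W|\in\bigcup\cR. \]
The \emph{size} of the query is $1+|W|+|\cL|+|\cR|$. We will answer a batch of join queries in time linear in $m$ and their total size. In particular, we cannot afford to look at pairs of chains.

\subsection{How to Choose the Candidates}

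Let $\tau=\lceil m/3\rceil$ and $p=\per(P(0\dd\tau])$. Let $r\ge\tau$ be the largest cut such that $P(0\dd r]$ has period $p$.

\begin{lemma}\label{lem:shape}
Every cut $z\in[\tau,r]$ has parent $z-p$, and every cut has at most four ancestors larger than $r$.
\end{lemma}
\begin{proof}
For $z\in[\tau,r]$, the string $P(0\dd z]$ has period $p$, and a smaller period would also be a period of $P(0\dd\tau]$. This proves the first claim.

Let $z>r$ and $p'=\per(P(0\dd z])$. If $p'\le\tau/2$, then Lemma~\ref{lem:fw}, applied to $P(0\dd\tau]$, shows that $p$ divides $p'$. This gives $P[r+1]=P[r+1-p']=P[r+1-p]$, contrary to the choice of $r$. So $z$ exceeds its parent by more than $\tau/2$. Since $(r,m]\subseteq(\tau,3\tau]$, the second claim follows.
\end{proof}

Fix a label $W$ of length $w$. For a left chain $L$, let $L^*=L\cap[\tau,\min(r,m-w)]$. By Lemma~\ref{lem:shape}, this set is empty or an arithmetic progression with difference $p$, and we find its endpoints after following at most four parent pointers. We define candidates as follows.
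\begin{itemize}[noitemsep]
\item The \emph{candidates of $L$} are its elements larger than $r$ and, if $L^*\ne\emptyset$, the cuts $\min L^*$ and $\max L^*$.
\item The \emph{candidates of $R(c,\mu)$} are $c-w$ and $r-g$, where $g$ is the length of the longest prefix of $W\cdot P(c\dd m]$ with period $p$.
\end{itemize}
Each chain has $\cO(1)$ candidates, and they are computed in $\cO(1)$ time from that chain and $W$ alone.

\begin{lemma}\label{lem:cand}
If a join query has a solution that is at least $\tau$, then a candidate of one of its chains is a solution.
\end{lemma}
\begin{proof}
Let $z$ be the smallest solution with $z\ge\tau$, and let $y=z+w$. Choose $L\in\cL$ with $z\in L$ and $R=R(c,\mu)\in\cR$ with $y\in R$. Suppose that $z$ is not a candidate of $L$. Then $z-p$, $z$, and $z+p$ all belong to $L^*$. In particular, $z+p\le r$ and $y+p\le m$. We show that $z$ is a candidate of $R$.

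Case (1): $r<m$. The string $P(z\dd r]$ has period $p$. The string $P(z\dd r+1]$ does not, because it contains the two different characters $P[r+1-p]$ and $P[r+1]$. Both strings are prefixes of $P(z\dd m]=W\cdot P(y\dd m]$, and hence of $W\cdot P(c\dd m]$. Therefore $g=r-z$.

Case (2): $r=m$, so all of $P$ has period $p$. Since $y\in R$ and $y+p\le m$, we have $P(y\dd y+p]=P(c\dd c+p]$. These are the rotations of the primitive string $P(0\dd p]$ by $y$ and by $c$, so $y\equiv c\pmod p$. Suppose that $y>c$. Then $y-p\ge c$, and periodicity shows that $y-p\in R$ and that $W$ occurs at $z-p$. As $z-p\in L^*$, this contradicts the minimality of $z$. Hence $y=c$, that is, $z=c-w$.
\end{proof}

\subsection{How to Verify the Candidates}

\begin{lemma}\label{lem:member}
Suppose that each query in a batch has a list $\cL$ of left chains and a list of cuts to be tested. We can decide for all tested cuts $z$ whether $z\in\bigcup\cL$ in time linear in $m$, the number of queries, and the total length of the lists.
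\end{lemma}
\begin{proof}
Let $\mu_z$ be the minimum of $\mu$ over all chains $L(a,\mu)\in\cL$ for which $a$ lies in the subtree of $z$ in the failure tree. Then $z\in\bigcup\cL$ if and only if $\mu_z\le z$.

Attach each chain $L(a,\mu)$ to vertex $a$ and each test of $z$ to vertex $z$. Give every query its own stack, initially holding $\infty$. To \emph{lower} a stack by $x$ means to replace its top by the minimum of the top and $x$. Now traverse the tree once, depth first.
\begin{itemize}[noitemsep]
\item On entering $z$, for each test at $z$, push $\infty$ on the stack of its query. Then, for each chain $L(z,\mu)$, lower the stack of its query by $\mu$.
\item On leaving $z$, for each test at $z$, pop a value $x$ from the stack of its query and lower that stack by $x$.
\end{itemize}
A popped value is the minimum over all chains of the same query seen since the matching push. So it equals $\mu_z$. Every vertex, chain, and test costs constant time.
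\end{proof}

\begin{lemma}\label{lem:join}
After $\cO(n)$-time preprocessing, a batch of join queries of total size $s$ can be answered in $\cO(m+s)$ time.
\end{lemma}
\begin{proof}
For each query, we list cuts among which there is a solution if any solution exists. If $|W|>m/3$, we list all $m+1=\cO(|W|)$ cuts. Otherwise, every solution $z$ satisfies $z+(m-z-|W|)\ge2m/3$, so one of these two integers is at least $\tau$. The second one is the corresponding solution of the mirrored query. By Lemma~\ref{lem:cand}, it suffices to list the candidates of the query and those of its mirror image, translated back. In both cases, the length of the list is linear in the size of the query.

We discard values outside $[0,m-|W|]$. For each remaining $z$, we test whether $W$ occurs at $z$ by Lemma~\ref{lem:lcp}. We test $z\in\bigcup\cL$ and $z+|W|\in\bigcup\cR$ for all queries together, by Lemma~\ref{lem:member} and its mirror image.
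\end{proof}

\subsection{Putting the Pieces Together}\label{sec:together}

For $u\in V_1$, let $a(u)$ be the largest cut $a$ such that $P(0\dd a]$ is a suffix of $\lambda(u)$. For $u\in V_b$, let $c(u)$ be the smallest cut $c$ such that $P(c\dd m]$ is a prefix of $\lambda(u)$. Lemma~\ref{lem:kmp} gives all these values in $\cO(n)$ time. We have $M_u=L(a(u),0)$ for $u\in V_1$ and $\overline M_u=R(c(u),m)$ for $u\in V_b$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For each $v\in V_2$, form the join query
\[ \big(\lambda(v),\ (M_u)_{u\in\delta^-(v)},\ (\overline M_u)_{u\in\delta^+(v)}\big). \]
It has a solution if and only if some occurrence passes through $v$. The total size of the queries is $\cO(|V|+N+|E|)$, so Lemma~\ref{lem:join} answers them in $\cO(n)$ time.
\end{proof}

\subsection{How to Handle Four and Five Blocks}

We need to push a chain through one more label. The next lemma is a variant of the matching step in~\cite[Section~4.2]{ABGPY26}; we include a proof for completeness.

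\begin{lemma}\label{lem:extend}
Given a cut $a$ and a label $W$, we can find the largest $z\preceq a$ at which $W$ occurs, or report that there is none, in $\cO(1+\log m)$ time.
\end{lemma}
\begin{proof}
Test $z=a$, and stop if the test succeeds or $a=0$. Otherwise let $p'=\per(P(0\dd a])$. By Lemma~\ref{lem:fw}, the ancestors of $a$ in $[a/2,a)$ form the set $A$ of all cuts in that range congruent to $a$ modulo $p'$. Let $r'$ and $g'$ be the lengths of the longest prefixes with period $p'$ of $P$ and of $W$, respectively. Every $z\in A$ satisfies $z+p'\le a\le r'$.

Suppose that $W$ occurs at $z\in A$. If $z+|W|>r'$, then $z=r'-g'$, as in Case~(1) of Lemma~\ref{lem:cand}. If $z+|W|\le r'$, then by periodicity $W$ also occurs at the largest $z'\in A$ with $z'+|W|\le r'$. So two tests find the largest occurrence in $A$. If there is none, we repeat with the parent of $\min(A\cup\{a\})$ in place of $a$. This parent is smaller than $a/2$, and each round takes $\cO(1)$ time.
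\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We may assume $m\le N$, since otherwise there is no occurrence. Let $\kappa=\min(m,\sqrt N)$, and note that $1+\log m=\cO(\kappa)$. We have $a(u)\le\min(m,|\lambda(u)|)$, and $k$ distinct nonnegative integers sum to at least $\binom k2$. Hence $a(u)$ takes only $\cO(\kappa)$ distinct values on $V_1$.

Consider an edge $(u,v)$ from $V_1$ to $V_2$. Its contribution to $M_v$ is the set of cuts $z\ge|\lambda(v)|$ for which $P(0\dd z]$ is a suffix of $\lambda(u)\lambda(v)$. If this set is nonempty and has maximum $a'$, it equals $L(a',|\lambda(v)|)$. Lemma~\ref{lem:extend} computes $a'-|\lambda(v)|$ from $a(u)$ and $\lambda(v)$. In particular, the chain depends on $u$ only through $a(u)$. For each $v\in V_2$, we use a marker array to skip repeated values of $a(u)$. This represents every such $M_v$ as a union of $\cO(\kappa)$ left chains, in $\cO(n+|E|\kappa)$ total time.

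If $b=5$, the mirrored procedure represents every $\overline M_v$ with $v\in V_4$ by $\cO(\kappa)$ right chains. If $b=4$, each of these sets is a single right chain. For each $v\in V_3$, form the join query consisting of $\lambda(v)$, all chains of its in-neighbors, and all chains of its out-neighbors. It has a solution if and only if an occurrence passes through $v$. The total size is $\cO(n+|E|\kappa)$, and Lemma~\ref{lem:join} completes the proof.
\end{proof}

\section{An Algorithm Based on Predicting the Pattern}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Let $q\ge1$ be a parameter; it is the factor that we aim to save over quadratic time.

The \emph{type} of an occurrence with cuts $z_0,\dots,z_b$ is the sequence of powers of two $\ell_1,\dots,\ell_b$ with $\ell_i\le z_i-z_{i-1}+1<2\ell_i$. There are $\cO(\log^bn)$ types, so we may search for each one separately. Fix a type. From now on, a node of $V_i$ covers $(y,z)$ only if also $\ell_i\le z-y+1<2\ell_i$. Everything in Section~\ref{sec:recap} remains valid for this narrower notion and for occurrences of the fixed type.

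Delete the nodes $v\in V_i$ with $|\lambda(v)|+1<\ell_i$, as they cover nothing. Reject the type if a block becomes empty or if $m>2b\max_i\ell_i$. Since $\sum_v(|\lambda(v)|+1)<n$, we now have
\begin{equation}\label{eq:type}
\ell_i<n\quad\text{and}\quad|V_i|\le H_i:=n/\ell_i\quad\text{for all }i\in[1,b],\qquad m\le2b\max_{i\in[1,b]}\ell_i.
\end{equation}
For the auxiliary blocks, set $\ell_0=\ell_{b+1}=n$ and $H_0=H_{b+1}=1$.

\subsection{How Long Contexts Predict the Pattern}

The following lemma is a form of the familiar fact that the order-$k$ empirical entropy of a string of length $m$ is $\cO((\log m)/k)$. Its proof is the usual halving argument for heavy paths. For $\ell\ge1$, the \emph{context} of a position $x\in[\ell,m]$ is the string of the $\ell-1$ characters preceding $P[x]$.

\begin{lemma}\label{lem:predict}
Given $\ell\ge1$, we can compute in $\Oish(m)$ time a set $X\subseteq[\ell,m]$ of size at most $(m\log m)/\ell$ such that any two positions in $[\ell,m]\setminus X$ with equal contexts hold equal characters.
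\end{lemma}
\begin{proof}
Group the positions by context, sorting them with LCP queries. In each group choose a most frequent character, and put all positions holding another character into $X$. Every rule that predicts $P[x]$ from the context of $x$ fails on at least $|X|$ positions of $[\ell,m]$. So it suffices to exhibit one rule with few failures.

Let $\occ(S)$ be the number of occurrences of $S$ in $P$, with value $m$ for the empty string. Let $\pi(S)$ be a character $c$ maximizing $\occ(Sc)$. Then $\occ(Sc)\le\occ(S)/2$ for all $c\ne\pi(S)$. Call a pair $(y,j)$ with $y\ge0$, $0\le j<\ell$, and $y+j<m$ an \emph{error} if $P[y+j+1]\ne\pi(P(y\dd y+j])$.

For fixed $y$ and growing $j$, the number $\occ(P(y\dd y+j])$ starts at $m$, never increases, stays positive, and drops by at least half after each error. Hence there are at most $m\log m$ errors in total, and some $j<\ell$ takes part in at most $(m\log m)/\ell$ of them. The desired rule applies $\pi$ to the last $j$ characters of the context.
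\end{proof}

\subsection{How to Jump over Short Labels}

The next lemma crosses a run of blocks with short labels. These blocks may contain almost all nodes and edges of the graph.

\begin{lemma}\label{lem:jump}
Let $0\le i<k\le b+1$, where $i=0$ or $k\le b$. Suppose that $\ell_e\le\ell_i/q$ for all $e\in(i,k)$. Given $M_u$ for all $u\in V_i$, we can compute $M'_v$ (and $M_v$, if $k\le b$) for all $v\in V_k$ in time
\[ \Oish(n^2/q+mH_iH_k). \]
\end{lemma}
\begin{proof}
We obtain $M_v$ from $M'_v$ in $\cO(m)$ time per node, so we focus on $M'_v$. If $k=i+1$, we take the unions in~\eqref{eq:dp} directly, in $\cO(m|V_i||V_k|)$ time.

Let $k>i+1$. Then $\ell_i\ge q$, so $d:=\lceil2b\ell_i/q\rceil$ is $\cO(\ell_i/q)$. The blocks strictly between $V_i$ and $V_k$ advance a partial match by at most $d$ characters in total. If $i=0$, it therefore suffices to propagate within $[0,\min(d,m)]$, which takes $\cO(nd)=\cO(n^2/q)$ time.

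It remains to treat $1\le i<k\le b$. Compute $X$ by Lemma~\ref{lem:predict} with $\ell=\ell_i$. Call a cut $z$ \emph{safe} if $z+d\le m$ and $(z,z+d]\cap X=\emptyset$. Every element of $M'_v$ originates from some $u\in V_i$ and some $z\in M_u$. We handle unsafe and safe $z$ separately.

\emph{Unsafe cuts.} Let $Z$ be the set of cuts at distance at most $d$ from $X\cup\{m\}$. If $z$ is unsafe, then $Z$ contains all cuts in $[z,z+d]$. So one propagation within $Z$, starting from the unsafe elements of all sets $M_u$, finds exactly their contribution to the sets $M'_v$. We have
\[ |Z|\le(|X|+1)(2d+1)=\cO\Big(\Big(\frac{m\log m}{\ell_i}+1\Big)\frac{\ell_i}{q}\Big)=\Oish(n/q), \]
so this takes $\Oish(n^2/q)$ time.

\emph{Safe cuts.} Let $S_u$ be the set of safe elements of $M_u$. We claim that
\begin{equation}\label{eq:same}
P(z\dd z+d]=P(z'\dd z'+d]\qquad\text{for all }z,z'\in S_u.
\end{equation}
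By the restriction to the fixed type, both $P(0\dd z]$ and $P(0\dd z']$ end with the last $\ell_i-1$ characters of $\lambda(u)$. This includes the case $i=1$. By induction on $x=1,\dots,d$, the positions $z+x$ and $z'+x$ have equal contexts. Both lie in $[\ell_i,m]\setminus X$, so they hold equal characters. This proves~\eqref{eq:same}.

For each $u$ with $S_u\ne\emptyset$, pick one cut $z_u\in S_u$. Propagate within $[z_u,z_u+d]$, starting from $\{z_u\}$ at $u$ and from empty sets at the other nodes of $V_i$. For $v\in V_k$, write the resulting set of entry cuts as $\{z_u\}+D_{u,v}$, where $D_{u,v}\subseteq[0,d]$. All these propagations together take $\cO(H_i\cdot nd)=\cO(n^2/q)$ time.

The blocks that we cross are among $V_2,\dots,V_{b-1}$, where covering depends only on the characters between the two cuts. By~\eqref{eq:same}, the safe cuts therefore contribute exactly
\begin{equation}\label{eq:sum}
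\bigcup_{u\in V_i:\ S_u\neq\emptyset}(S_u+D_{u,v})
\end{equation}
to $M'_v$. Each sumset is the support of a product of two $0/1$-polynomials of degree at most $m$, which the FFT computes in $\Oish(m)$ time. There are at most $H_iH_k$ pairs $(u,v)$.
\end{proof}

\subsection{Meeting in the Middle}

Algorithm~\ref{alg:main} keeps two indices $i<j$ such that $M_u$ is known on $V_i$ and $\overline M_v$ is known on $V_j$. It always advances the index with the longer labels.

\begin{algorithm}[ht]
\textbf{Input:} Block graph $G$, pattern $P$, and a type satisfying~\eqref{eq:type}
\begin{enumerate}
\item Set $i=0$ and $j=b+1$.
\item If $\ell_i\ge\ell_j$, perform Steps (3) to (5). Otherwise perform their mirror image, which advances $j$ towards $i$.
\item Let $k$ be the smallest index in $(i,j)$ with $\ell_k>\ell_i/q$, or $k=j$ if there is none. Apply Lemma~\ref{lem:jump} to $i$ and $k$.
\item If $k=j$, report whether $M'_v\cap\overline M_v\ne\emptyset$ for some $v\in V_j$, and stop.
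\item Otherwise \emph{move} to $k$: set $i=k$ and return to Step (2).
\end{enumerate}
\caption{Finding an occurrence of a fixed type.}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry, we discuss only rounds with $\ell_i\ge\ell_j$. If $j=b+1$, this inequality forces $i=0$ by~\eqref{eq:type}. Together with the choice of $k$, this shows that Lemma~\ref{lem:jump} applies. Correctness follows from Observation~\ref{obs:meet}.

For the running time, consider the potential $\Phi=H_iH_j$, which starts at $1$. A move multiplies $\Phi$ by $\ell_i/\ell_k<q$. We claim that at all times
\begin{equation}\label{eq:pot}
m\Phi\le2b\,nq^{b-1}.
\end{equation}
After at most $b-1$ moves, this follows from $m\le n$. No block is the target of two moves, so there are at most $b$ moves. If there are exactly $b$, then one of them went to an index $k\in[1,b]$ with the largest $\ell_k$. By~\eqref{eq:type}, that move multiplied $\Phi$ by at most $n/\ell_k\le2bn/m$. The other moves contribute at most $q^{b-1}$, and~\eqref{eq:pot} follows.

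In a round that ends with a move, $H_i\le H_j$ gives $H_iH_k\le H_kH_j$, which is the potential after the move. In the last round, $H_iH_k$ is the current potential. Hence each of the at most $b+1$ rounds takes $\Oish(n^2/q+nq^{b-1})$ time. We choose $q=\lceil n^{1/b}\rceil$ and sum over all types.
\end{proof}

\subparagraph{Using Fast Matrix Multiplication.} As in~\cite{ABGPY26}, the work for all pairs of nodes from two blocks can be organized as one matrix product.

\begin{corollary}\label{cor:mm}
For every fixed $b\ge2$, the $b$-SMBG problem can be solved in $n^{2-\frac{2}{(\omega-1)(b+1)+2}+o(1)}$ time.
\end{corollary}
\begin{proof}
Split $[0,m]$ into intervals of length $d$. Form a matrix with one row per interval and one column per $u\in V_i$. Its entries are the parts of the sets $S_u$, shifted to $[0,d)$ and written as $0/1$-polynomials. Multiplying it by the matrix of the polynomials of the sets $D_{u,v}$ yields all unions~\eqref{eq:sum}. For $k=i+1$, we do the same with $d=1$, the sets $M_u$, and the adjacency matrix.

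We split this product into $\cO\big((1+\frac m{dH_i})(1+\frac{H_k}{H_i})\big)$ products of square matrices of side $\lceil H_i\rceil$. Each takes $dH_i^\omega n^{o(1)}$ time. Since $dH_i+m=\cO(n)$, the term $mH_iH_k$ in Lemma~\ref{lem:jump} can be replaced by $n^{1+o(1)}\max(H_i,H_k)^{\omega-1}$.

The target $k$ of a move satisfies $H_k<qH_i\le qH_j$, and so $H_k^2\le qH_kH_j\le q^{b+1}$. Both ends of every jump are targets of moves or auxiliary blocks. The total time is therefore $(n^2/q+nq^{(\omega-1)(b+1)/2})\,n^{o(1)}$, and we choose $q$ to balance the two terms.
\end{proof}

With the recently announced bound $\omega\le9/4$~\cite{Ope26}, the exponent is at most $2-8/(5b+13)+o(1)$.

\section{Lower Bounds}\label{sec:lb}

After stating the hypotheses, we describe a translation from weighted walks that is shared by three of our four reductions.

\subsection{Hardness Assumptions}

The \emph{combinatorial $k$-Clique hypothesis} says that, without fast matrix multiplication, a $k$-clique in a $K$-vertex graph cannot be detected in $\cO(K^{k-\eps})$ time for any $\eps>0$; see~\cite{ABV18}. We use $k=3$ and $k=4$. This class of algorithms has no formal definition, and the FFT can itself be used to build a subcubic matrix multiplication algorithm~\cite{UW25}. For this reason, Theorems~\ref{thm:clique} and~\ref{thm:unique} are stated as unconditional reductions. The reductions use no algebraic algorithms.

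In the Orthogonal Vectors problem, we get two lists of $K$ vectors from $\{0,1\}^d$ and look for one vector from each list with inner product zero. The \emph{Orthogonal Vectors Hypothesis} (OVH) says that for every $\eps>0$ there is an integer $c$ such that the case $d=c\log K$ has no $\cO(K^{2-\eps})$-time algorithm. Refutations of the Strong Exponential Time Hypothesis, the traditional source of OVH, were announced in October 2026. OVH itself remains open; see the discussion in~\cite{Chu26}.

\subsection{Four Blocks with Unique Labels}

A \emph{weighted block graph} has an integer weight $\wt(v)$ on every node in place of a label. A \emph{zero walk} is a walk through all blocks whose weights sum to zero. We encode weights in unary, as the triangle reduction of~\cite{ABGPY26} does with vertex numbers.

\begin{lemma}\label{lem:unary}
Consider a weighted block graph with $b\ge2$ blocks, and let $B_i=\max_{v\in V_i}|\wt(v)|$. Deciding whether it has a zero walk reduces, in time linear in the output size, to binary $b$-SMBG on the same graph with
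\[ m=2+\sum_iB_i\qquad\text{and}\qquad N\le\sum_i|V_i|(2B_i+1). \]
If the weights within each block are distinct, the labels are unique.
\end{lemma}
\begin{proof}
Label $v\in V_i$ by $0^{B_i+\wt(v)}$. Prepend a $1$ in the first block and append a $1$ in the last block. Let $B=\sum_iB_i$ and $P=10^B1$. A walk of weight $x$ through all blocks spells $10^{B+x}1$, so it is an occurrence if and only if $x=0$.
\end{proof}

We can always append a block consisting of one node of weight zero, joined to the whole previous block. So it suffices to give each weighted construction for the smallest $b$.

Our construction for unique labels lets the middle nodes have different weights and compensates for this in the outer blocks.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\Gamma$ be a simple graph on $[1,K]$. The blocks $V_2$ and $V_3$ are copies of $[1,K]$, and $V_1$ and $V_4$ are copies of $[-K,K]$. A node with value $x$ has weight $x$ in the first two blocks and weight $-x$ in the last two. For $(a,i,j,c)\in V_1\times V_2\times V_3\times V_4$, we add
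\begin{itemize}[noitemsep]
\item the edge $(a,i)$ if $a+i$ is a neighbor of $i$ in $\Gamma$;
\item the edge $(i,j)$ if $j$ is a neighbor of $i$ in $\Gamma$;
\item the edge $(j,c)$ if $j+c$ is a neighbor of $j$ in $\Gamma$.
\end{itemize}
A walk $a,i,j,c$ has weight $(a+i)-(j+c)$. If this is zero, then $a+i$, $i$, and $j$ form a triangle. Conversely, a triangle $x,i,j$ gives the zero walk $x-i,\ i,\ j,\ x-j$. The weights are distinct within each block and have absolute value at most $K$, so Lemma~\ref{lem:unary} finishes the proof.
\end{proof}

In particular, an $\cO(\max(|V|,m)^{\omega-\eps}+N)$-time algorithm for unique labels and $b\in\{4,5\}$ would detect triangles in $\cO(K^{\omega-\eps}+K^2)$ time. Likewise, Theorem~\ref{thm:five} is conditionally optimal for combinatorial algorithms even with unique labels.

\subsection{Constant Number of Blocks}

To prove Theorem~\ref{thm:clique}, we let a walk go around a triangle and guess a neighbor of each of its vertices. The total weight will force all guesses to agree. We use Behrend's sets for this purpose, as in earlier reductions to weighted problems~\cite{ALW14,BS21}. Storing a vertex and its guessed neighbor as a single sum follows the construction of Ruzsa and Szemer\'edi~\cite{RS78}.

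\begin{lemma}[Behrend's construction~\cite{Beh46}]\label{lem:behrend}
In $K^{1+o(1)}$ time, we can compute a map $f:[0,K)\to[0,U]$ with $K\le U=K^{1+o(1)}$ such that $f(x_1)+\dots+f(x_5)=5f(x_6)$ holds only if $x_1=\dots=x_6$.
\end{lemma}
\begin{proof}
Let $D=2+\lceil\sqrt{\log K}\rceil$ and $Q=\lceil(DK)^{1/(D-2)}\rceil$. At least $Q^{D-2}/D\ge K$ vectors of $[0,Q)^D$ have the same Euclidean norm. Read $K$ of them as numbers in base $5Q$, and let $U=(5Q)^D$. No carries arise in the equation, so it also holds for the vectors. An average of points on a sphere lies on the sphere only if the points coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $t=\lfloor b/2\rfloor-4\ge1$. We construct weighted block graphs with $2t+8$ blocks. The assumption reads $\gamma<2-\frac1{2t+2}$, and we may assume $\gamma\ge1$.

Let $\Gamma$ be a simple graph on $[0,K)$. By adding isolated vertices, assume that $K=\Delta^{t+1}$ for an integer $\Delta$. Split the vertices into $\Delta$ parts of size $\Delta^t$. For each part, one instance will decide whether some $4$-clique has a vertex in that part. After renumbering, the part is $[0,\Delta^t)$. Take $f$ and $U$ from Lemma~\ref{lem:behrend}, and let $C=5U+1$.

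\emph{The outer blocks.} Consider the trie of the $t$-digit base-$\Delta$ representations of $[0,\Delta^t)$. The first $t$ blocks are its levels $1,\dots,t$, with edges from parents to children. A node on level $i$ whose last digit is $a$ gets weight $Ca\Delta^{t-i}$. The path to leaf $u$ thus has weight $Cu$. The last $t$ blocks are another copy of the trie, with reversed edges and negated weights.

\emph{The inner blocks.} Between the two blocks of leaves we put eight blocks. A walk from a left leaf $u_1$ to a right leaf $u_4$ visits the values in the first row below. Each of these nodes receives, in addition to any trie weight, its value times the coefficient in the second row.
\[
\begin{array}{l|cccccccccc}
\text{value}&u_1&s_1&u_1'&u_2&s_2&u_2'&u_3&s_3&u_3'&u_4\\\hline
\text{coefficient}&-1&2&-1&-1&2&-1&-1&-4&5&0
\end{array}
\]
The blocks of $s_1,s_2,s_3$ are copies of $[0,K+U)$. The other five inner blocks are copies of $[0,K)$. For $e\in\{1,2,3\}$, we add
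\begin{itemize}[noitemsep]
\item the edge $(u_e,s_e)$ if $s_e=u_e+f(x)$ for some neighbor $x$ of $u_e$ in $\Gamma$;
\item the edge $(s_e,u'_e)$ if $s_e=u'_e+f(x)$ for some neighbor $x$ of $u'_e$ in $\Gamma$;
\item the edge $(u'_e,u_{e+1})$ if these two vertices are adjacent in $\Gamma$.
\end{itemize}

\emph{Correctness.} A walk through all blocks determines vertices $x_1,\dots,x_6$ by $f(x_{2e-1})=s_e-u_e$ and $f(x_{2e})=s_e-u'_e$. By the choice of coefficients, its weight is
\[ C(u_1-u_4)+\big(f(x_1)+\dots+f(x_5)-5f(x_6)\big). \]
The second term has absolute value less than $C$. So the weight is zero if and only if $u_1=u_4$ and $x_1,\dots,x_6$ all equal one vertex $x$. In that case $u_e=s_e-f(x)=u'_e$ for each $e$. Then $u_1,u_2,u_3$ form a triangle, and $x$ is adjacent to all three. Conversely, a $4$-clique $\{u_1,u_2,u_3,x\}$ with $u_1<\Delta^t$ gives a zero walk with $s_e=u_e+f(x)$, $u'_e=u_e$, and $u_4=u_1$.

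\emph{Size.} Level $i$ of either trie has $\Delta^i$ nodes with weights of absolute value $\cO(U\Delta^{t-i+1})$. In Lemma~\ref{lem:unary}, it contributes $\cO(UK)$ to $m+N$. Each inner block has $\cO(U)$ nodes with weights of absolute value $\cO(U)$. There are $\cO(U^2)$ edges. Hence each instance has size $n=\cO(U^2)=K^{2+o(1)}$, and it can be built within the same time. Solving all $\Delta=K^{1/(t+1)}$ instances takes $K^{2\gamma+1/(t+1)+o(1)}$ time, and $2\gamma+1/(t+1)<4$.
\end{proof}

\subparagraph{Why the FFT?} Given $A_1,A_2,A_3\subseteq[0,U)$, deciding whether $A_1+A_2$ meets $A_3$ is the decision version of Boolean convolution. Any algorithm as fast as that of Theorem~\ref{thm:main} for $b=42$ solves this problem in truly subquadratic time, by the next proposition with $t=7$.

\begin{proposition}\label{prop:fft}
Let $t\ge1$ and $b=6t$. If $b$-SMBG can be solved in $\cO(n^{2-2^{1-t}})$ time, then $(A_1+A_2)\cap A_3\ne\emptyset$ can be decided in $\cO(U^{2-2\cdot4^{-t}})$ time.
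\end{proposition}
\begin{proof}
Let $T=2^t$, and assume that $U=\Delta^T$ for an integer $\Delta$. Write numbers as $\sum_{j=1}^Tx_j\Delta^{T-j}$ with digits $x_j\in[0,\Delta)$. For a set $A$, we build a gadget with blocks $Y_1,\dots,Y_t,Y'_t,\dots,Y'_1$.

The nodes of $Y_i$ are the assignments to the digits $x_j$ with odd $j\le2^i$. Each node has edges to its extensions in $Y_{i+1}$. Its weight is the sum of $x_j\Delta^{T-j}$ over the digits first assigned in $Y_i$. The blocks $Y'_i$ do the same for even $j$, with reversed edges. We join a node of $Y_t$ to a node of $Y'_t$ if together they describe an element of $A$. The weights of the walks through the gadget are exactly the elements of $A$.

Place the gadgets for $A_1,A_2,A_3$ in sequence, join consecutive gadgets by all $\Delta^2$ possible edges, and negate the weights in the third one. A zero walk exists if and only if $A_1+A_2$ meets $A_3$. The blocks $Y_1,Y'_1$ have $\Delta$ nodes and weights of absolute value below $U$. For $i\ge2$, the blocks $Y_i,Y'_i$ have $\Delta^{2^{i-1}}$ nodes and weights of absolute value below $\Delta^{T-2^{i-1}}$. There are $\cO(U)$ edges. Lemma~\ref{lem:unary} gives $n=\cO(U^{1+2^{-t}})$, and $(1+2^{-t})(2-2^{1-t})=2-2\cdot4^{-t}$.
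\end{proof}

Our bounds on the exponent coincide for $b\le5$ and differ by $\cO(1/b^2)$ in general. We have not closed this remaining gap.

\begin{openquestion}
For $b\ge6$, what is the exact exponent of $b$-SMBG without fast matrix multiplication?
\end{openquestion}

\subsection{Unbounded Number of Blocks}

We follow the plan of the Orthogonal Vectors reduction in~\cite{ABGPY26}: the pattern lists one set of vectors, and two alignment gadgets skip all but one of them. Two changes make the number of blocks constant. We use trees of large degree for the alignment, and we read many coordinates per block.

\begin{proof}[Proof of Theorem~\ref{thm:ov}]
Let $0<\eps<1$. Choose an integer $t>8/\eps$, and let $c$ be the constant that OVH provides for $\eps/2$. Consider lists $A$ and $B=(\beta_1,\dots,\beta_K)$ of $K$ vectors in dimension $d=c\log K$. By repeating vectors and appending zero coordinates, we may assume that $K=\Delta^t$ for a power of two $\Delta$. This increases $K$ by a constant factor. Split every vector into $ct$ pieces of $\log\Delta$ bits, and let
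\[ P=\$\,\beta_1\beta_2\cdots\beta_K\,\$. \]

Take the complete $\Delta$-ary tree with leaves $\beta_1,\dots,\beta_K$. The first $t$ blocks are its levels $1,\dots,t$, with edges from parents to children. A node is labeled by the concatenation of the leaves in the subtrees of its left siblings, with $\$$ prepended on level $1$. The path to leaf $j$ spells $\$\beta_1\cdots\beta_{j-1}$. The last $t$ blocks are built symmetrically from right siblings, so that the path from leaf $j$ spells $\beta_{j+1}\cdots\beta_K\$$.

Between the trees we put $ct$ blocks. The $i$-th one has a node $(\alpha,x)$, labeled $x$, for every $\alpha\in A$ and every $x\in\{0,1\}^{\log\Delta}$ orthogonal to the $i$-th piece of $\alpha$. Nodes in consecutive blocks are joined if they have the same $\alpha$. The walks through these blocks spell exactly the vectors orthogonal to some member of $A$. We connect this part to each tree through a block with a single node, which has an empty label and is joined to both neighboring blocks completely. In total there are $b_0=(c+2)t+2$ blocks. Larger $b$ is obtained by repeating a single-node block.

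A walk through all blocks spells $\$\beta_1\cdots\beta_{j-1}\,y\,\beta_{j'+1}\cdots\beta_K\$$, where $j$ and $j'$ are arbitrary and $y$ is any vector orthogonal to a member of $A$. Because of the two $\$$ characters, the walk is an occurrence if and only if this string equals $P$. That happens if and only if $j=j'$ and $y=\beta_j$. So the reduction is correct.

Each tree level has total label length $\cO(\Delta Kd)$, and there are $\cO(K\Delta^2)$ nodes and edges. Thus $n=\Oish(K^{1+2/t})$. Since $(1+2/t)(2-\eps)<2-\eps/2$, an $\cO(n^{2-\eps})$-time algorithm would contradict the choice of $c$.
\end{proof}

\end{document}
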